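\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,tikz}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand\bC{\mathbb C}
\newcommand\bQ{\mathbb Q}
\newcommand\bZ{\mathbb Z}
\newcommand\bP{\mathbb P}
\newcommand\cA{\mathcal A}
\newcommand\cB{\mathcal B}
\newcommand\cF{\mathcal F}
\newcommand\cH{\mathcal H}
\newcommand\cM{\mathcal M}
\newcommand\cO{\mathcal O}
\newcommand\ocH{\overline{\mathcal H}}
\newcommand\ocM{\overline{\mathcal M}}
\newcommand\Hur{\mathrm{Hur}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Conf}{Conf}
\DeclareMathOperator{\dv}{div}

\begin{document}

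\title{Universality of the cohomology of strata of differentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, up to Tate twist, the simple Hodge structures that occur in the cohomology of compactified strata of holomorphic differentials. They are exactly those that occur in finite \'etale covers of the spaces $\cM_{0,k}$, and each of them occurs in every non-hyperelliptic component of every stratum of large genus. In particular, these components contain the first cohomology of any given abelian variety over $\overline\bQ$.
\end{abstract}
\maketitle

\section{Introduction}

Let $\mu=(m_1,\dots,m_n)$ be a tuple of non-negative integers with sum $2g-2$. We write $\cH(\mu)=\cH_{g,n}(\mu)$ for the projectivized stratum of holomorphic differentials with labeled zeroes of these orders, and $\ocH(\mu)$ for its compactification by multi-scale differentials \cite{BCGGM}.

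Devkota and Grushevsky \cite{DG} showed that $\ocH(\mu)$ has odd and non-tautological cohomology when the largest $m_i$ are large enough. Their classes are built from the first cohomology of the one-dimensional residueless strata in genus one, which appear in the boundary. On genus one strata, Devkota \cite{Dev} also finds the Hodge structures of cusp forms for $\Gamma_1(d)$. This leaves open what the cohomology of strata consists of in general. We answer this question, up to Tate twist. The first result says that in weight one everything defined over a number field appears.

\begin{thm}\label{thm:abelian}
For every abelian variety $A$ over $\overline\bQ$ there are integers $j$ and $g_1$ with the following property. For every holomorphic signature $\mu$ of genus $g\ge g_1$ and every non-hyperelliptic connected component $\ocH$ of $\ocH(\mu)$, there is an embedding of Hodge structures
\[
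H^1(A,\bQ)(-j)\hookrightarrow H^{2j+1}(\ocH,\bQ).
\]
The embedding and a left inverse of it are induced by algebraic correspondences, and $A(\bC)\otimes\bQ$ embeds in $CH^{j+1}(\ocH)\otimes\bQ$.
\end{thm}

Let $V$ be a simple polarizable rational Hodge structure. We say that $V$ \emph{occurs} in a variety $Y$ if some Tate twist of $V$ is a subquotient of some $H^i_c(Y,\bQ)$. We say that $V$ is \emph{of Hurwitz type} if it occurs in a finite \'etale cover of $\cM_{0,k}$ for some $k\ge3$.

\begin{thm}\label{thm:main}
For a simple polarizable rational Hodge structure $V$ of weight $w$, the following are equivalent.
\begin{enumerate}
\item $V$ is of Hurwitz type.
\item $V$ occurs in $\ocH(\mu)$ for some holomorphic $\mu$.
\item There are integers $j$ and $g_1$ such that $V(-j)$ embeds in $H^{w+2j}(\ocH,\bQ)$ for every non-hyperelliptic component $\ocH$ of every holomorphic stratum of genus $g\ge g_1$.
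\end{enumerate}
\end{thm}

The structures of Hurwitz type include all those occurring in abelian varieties over $\overline\bQ$ and in the spaces $\ocM_{g,n}$. They also include those of cusp forms for all finite index subgroups of $SL_2(\bZ)$, congruence or not (Remark~\ref{rem:examples}).

\begin{rem}
No assumption is made on the orders of the zeroes, and both spin components are covered. Thus in large genus every non-hyperelliptic component has odd cohomology, as expected in \cite{DG}, although our classes have much higher degree than theirs. Hyperelliptic components have to be excluded, since their cohomology is tautological (see the introduction of \cite{Dev}).
\end{rem}

\begin{rem}
Our classes are supported on the boundary. For open strata we prove only one direction: everything that occurs in $\cH(\mu)$ is of Hurwitz type. We do not decide whether every Hodge structure occurring in a variety over $\overline\bQ$ is of Hurwitz type.
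\end{rem}

Both directions of Theorem~\ref{thm:main} come from Serre duality between differentials and functions. The global residue condition requires certain sums of residues to vanish. Dually, a function has to take equal values at the corresponding points. For suitable orders of poles, the residue conditions therefore drop rank exactly along a Hurwitz space, and the ramification profiles of this space are almost arbitrary. The locus of differentials lying over it has non-zero self-intersection along the fibers, so it contributes the cohomology of the Hurwitz space to that of a boundary divisor. The congruence subgroup property in genus zero \cite{DDH,Asa} and Belyi's theorem \cite{Bel} then supply enough Hurwitz spaces.

Several ingredients are borrowed. We detect classes by pushing forward from the boundary and restricting back, as in \cite{DG}, which follows \cite[\S6]{CLP}. Chen and Larson \cite{CL} partially compactify strata by linear systems, and use Hurwitz spaces to bound the codimension of the loci where these systems jump. We use such a partial compactification with residue conditions added, and take our classes from the jumping locus. Spaces of sections and Hurwitz spaces also enter the computation of Euler characteristics of strata in \cite{CGMSS}. Proposition~\ref{prop:Z} is in the spirit of Jiang's projectivization formula \cite{Jia}, and Lemma~\ref{lem:cayley} is a form of the Cayley trick. Finally, Ellenberg and McReynolds \cite{EM} proved that every curve over $\overline\bQ$ is birational to a Teichm\"uller curve. That realizes curves as subvarieties of strata, which by itself gives no cohomology classes on the strata.

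\subsection*{Structure of the paper}
Section~\ref{sec:background} collects what we need about boundary divisors and Hurwitz spaces. In Section~\ref{sec:duality} we realize Hurwitz spaces as degeneracy loci of residue maps. In Section~\ref{sec:classes} we transfer their cohomology to holomorphic strata and prove Theorem~\ref{thm:abelian}. Section~\ref{sec:converse} contains the converse and the proof of Theorem~\ref{thm:main}. A group-theoretic statement, Proposition~\ref{prop:cover}, is proved in Section~\ref{sec:cover}.

\section{Notation and Background}\label{sec:background}

We work over $\bC$, with rational coefficients. An \emph{orbifold} is a smooth separated Deligne--Mumford stack with quasi-projective coarse space. It has the cohomology of its coarse space and satisfies Poincar\'e duality, so pullbacks and proper pushforwards are defined for morphisms of coarse spaces.

For an orbifold $Y$ we write $P^i(Y)=W_iH^i(Y)$. This is the image of $H^i(\overline Y)$ for any projective orbifold $\overline Y$ containing $Y$ as a dense open subset \cite{Del}. In particular it is polarizable, hence semisimple.

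\begin{lem}\label{lem:pushpull}
Let $\iota:T\hookrightarrow U$ be a closed embedding of orbifolds of pure codimension $c$, with normal bundle $N$. Let $q:T\to Y$ be a proper morphism to an orbifold, with $\dim T-\dim Y=m$ on all components. Suppose there is $\beta\in CH^{m-c}(T)$ such that $q_*(\beta\cdot c_c(N))\in H^0(Y)$ is nowhere zero. Then
\[
\iota_*q^*:H^i(Y)(-c)\longrightarrow H^{i+2c}(U)
\]
is injective, and it embeds $P^i(Y)(-c)$ in $P^{i+2c}(U)$.
\end{lem}
\begin{proof}
The map is a morphism of mixed Hodge structures. The self-intersection and projection formulas give
\[
q_*(\beta\cdot\iota^*\iota_*q^*\alpha)=q_*(\beta\cdot c_c(N))\cdot\alpha.\qedhere
\]
\end{proof}

\subsection*{The multi-scale compactification}
The space $\ocH(\mu)$ is a projective orbifold with normal crossing boundary \cite{BCGGM,CGHMS}. Its points are given by a stable pointed curve, an enhanced level graph $\Gamma$, a non-zero differential on each component, and a prong-matching at each vertical node. These data are taken up to rescaling the levels while transporting the prong-matchings continuously.

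At a vertical edge with enhancement $\kappa_e$, the differential has order $\kappa_e-1$ at the upper end and $-\kappa_e-1$ at the lower end. At a horizontal edge it has simple poles with opposite residues. Since $\mu$ has no poles, the global residue condition takes the following form: for each level, and each connected component of the part of $\Gamma$ above it, the residues at the lower ends of the edges from that component to that level add up to zero.

The locus $D_\Gamma^\circ$ of points with graph $\Gamma$ is an orbifold. It is finite over the quotient by $\Aut(\Gamma)$ of the product of the projectivized generalized strata of the levels, and every deformation of the levels lifts to it. We write $D_\Gamma$ for its closure, which may be disconnected.

For $g\ge4$, a holomorphic stratum has one non-hyperelliptic component if some $m_i$ is odd. Otherwise it has two, distinguished by spin parity \cite{KZ}. We write $\Aut(\mu)$ for the group of permutations of zeroes of equal order.

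\subsection*{Vertical boundary divisors}
Let $\Gamma$ have two levels and no horizontal edge, and let $B_\Gamma^\top$, $B_\Gamma^\bot$ be the compactified generalized strata of its levels. We use three facts from \cite{CMZ}; see also \cite[\S2]{DG}.

First, the divisor $D_\Gamma$ is smooth \cite[\S5]{CMZ}.

Second, the projections of $D_\Gamma^\circ$ to the two levels extend to morphisms of coarse spaces
\begin{equation}\label{eq:proj}
D_\Gamma\to B_\Gamma^\top/\Aut(\Gamma),\qquad D_\Gamma\to B_\Gamma^\bot/\Aut(\Gamma).
\end{equation}
Indeed, by \cite[Prop.~4.4]{CMZ} they extend on a finite cover of $D_\Gamma$. The closure of the graph of either projection is therefore finite and birational over the normal variety $D_\Gamma$, hence isomorphic to it.

Third, let $C\subset D_\Gamma$ be an irreducible complete curve meeting $D_\Gamma^\circ$, and replace it by a finite cover on which the edges of $\Gamma$ are labeled. For every edge $e$, the normal bundle $N_\Gamma$ satisfies
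\begin{equation}\label{eq:normal}
c_1(N_\Gamma)\cdot C\le-\frac{\kappa_e}{\ell_\Gamma}(\psi_{e^+}+\psi_{e^-})\cdot C,
\end{equation}
where $\ell_\Gamma$ is the least common multiple of the enhancements. This follows from the normal bundle formula of \cite[\S7]{CMZ}, whose remaining term is minus an effective divisor supported on $D_\Gamma\setminus D_\Gamma^\circ$.

\begin{lem}\label{lem:negative}
Suppose that all vertices of $\Gamma$ have genus at least $2$. Let $D$ be a union of components of $D_\Gamma$, and let $D'\subset D$ be an open subset containing $D^\circ=D\cap D_\Gamma^\circ$. Let $q:D'\to Y$ be a proper surjective morphism to a connected orbifold. Suppose that every point of $D^\circ$ can be deformed within its fiber so that the normalization of the underlying curve varies in moduli.

Then Lemma~\ref{lem:pushpull} applies, with $c=1$, to $T=D'$ and $U=\ocH(\mu)\setminus(D\setminus D')$.
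\end{lem}
\begin{proof}
Put $m=\dim D-\dim Y\ge1$ and $\beta=L^{m-1}$, where $L$ is very ample on the coarse space of $\ocH(\mu)$. Every irreducible component $F$ of a general fiber of $q$ meets $D^\circ$, so the normalized curve varies along $F$. The same two statements hold for a curve $C\subset F$ cut out by $m-1$ general members of $|L|$.

After a finite base change, some vertex of $\Gamma$ therefore gives a non-isotrivial family of curves of genus at least $2$ over $C$, with smooth general fiber. The relative dualizing sheaf of its stable model has positive degree on every section \cite{Ara}. Remembering the marked points adds effective boundary terms, so the $\psi$-class of any half-edge at this vertex is positive on $C$. All $\psi$-classes are nef, and hence \eqref{eq:normal} gives $c_1(N_\Gamma)\cdot C<0$. Summing over the components $F$, we get $q_*(\beta\cdot c_1(N_\Gamma))<0$.
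\end{proof}

\subsection*{Hurwitz spaces}
We regard $\cM_{0,k+1}$ as the space of $k$ distinct points $c_1,\dots,c_k\in\bC$ up to affine transformations, the last marked point being $\infty$. Fix a degree and ramification profiles over $c_1,\dots,c_k,\infty$. The isomorphism classes of connected covers of $\bP^1$ with these profiles, and no other branching, form a finite \'etale cover of $\cM_{0,k+1}$, the \emph{Hurwitz space}. The branch points are ordered, but their preimages are not labeled.

\begin{prop}\label{prop:cover}
Let $k\ge3$, and let $S$ be a connected finite \'etale cover of $\cM_{0,k+1}$. There is a connected cover $f:X\to\bP^1$, branched only over $c_1,\dots,c_k,\infty$, such that:
\begin{enumerate}
\item all local degrees of $f$ over these points are even and at least $4$;
\item the $k+1$ ramification profiles are pairwise distinct;
\item the component of the Hurwitz space containing $f$ is a finite \'etale cover of $S$.
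\end{enumerate}
\end{prop}
This is a variant of the theorem of Diaz, Donagi and Harbater \cite{DDH}. We prove it in Section~\ref{sec:cover}.

\section{Hurwitz spaces and residue conditions}\label{sec:duality}

Fix $f$ as in Proposition~\ref{prop:cover}. Let $d$ be its degree, $h$ the genus of its source, and $\nu$ the total number of points over $c_1,\dots,c_k,\infty$. The Riemann--Hurwitz formula reads
\begin{equation}\label{eq:RH}
2h-2+\nu=(k-1)d.
\end{equation}
Since $\nu\le(k+1)d/4$, we have $h\ge2$.

Let $M$ be the moduli stack of tuples $(X;E_1,\dots,E_k,E_\infty)$, where $X$ is a smooth curve of genus $h$ and the $E_u$ are effective divisors with disjoint supports, having the same multiplicities as the corresponding fibers of $f$. It is a finite quotient of $\cM_{h,\nu}$, hence an irreducible orbifold. Put $E=E_1+\dots+E_k$.

The spaces $H^0(X,K_X+E-E_\infty)$ form a vector bundle $\cA$ on $M$ of rank $h-1+(k-1)d$. By \eqref{eq:RH}, this rank equals $\dim M$. Let $R\subset\bC^k$ be the hyperplane of vectors with sum zero, and consider the residue map
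\[
\rho:\cA\to R\otimes\cO_M,\qquad
\eta\mapsto\Big(\sum_{p\in\operatorname{supp}E_u}\Res_p\eta\Big)_{u=1,\dots,k}.
\]
We set $r=\operatorname{rk}\cA-(k-1)$, so that $\dim M-(r+1)=k-2$.

\begin{lem}\label{lem:degeneracy}
The map $\rho$ has corank at most one everywhere. Its degeneracy locus $\Hur\subset M$, with the determinantal scheme structure, is smooth of codimension $r+1$. The coarse space of $\Hur$ is the Hurwitz space of covers with the profiles of $f$.
\end{lem}
\begin{proof}
We have $R^\vee=\bC^k/\bC\cdot(1,\dots,1)$. A vector $c\in\bC^k$ defines a section of $\cO_E$, equal to the constant $c_u$ on $E_u$. By Serre duality, $\rho^\vee(c)$ is the image of this section in $H^1(\cO(E_\infty-E))$ under the connecting map of
\[
0\to\cO(E_\infty-E)\to\cO(E_\infty)\to\cO_E\to0.
\]
Thus $\rho^\vee(c)=0$ if and only if there is a function $\varphi\in H^0(\cO(E_\infty))$ such that $\varphi-c_u$ vanishes on $E_u$ for all $u$. Such a function is unique, and this description holds over any base.

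If $c\ne0$ in $R^\vee$, then $\varphi$ is non-constant. As $\deg E_u=\deg E_\infty$, we get $\dv(\varphi-c_u)=E_u-E_\infty$ for all $u$. So the $c_u$ are distinct, and $\varphi$ is unique up to affine transformations. This shows that the corank is at most one. By \eqref{eq:RH}, $\varphi$ has no further ramification, so the points of $\Hur$ are exactly the covers with the profiles of $f$.

Near a point of $\Hur$ we can choose frames in which
\begin{equation}\label{eq:local}
\rho=\operatorname{id}_{\cO^{k-2}}\oplus\,(y_0,\dots,y_r):\ \cO^{k-2}\oplus\cO^{r+1}\to\cO^{k-2}\oplus\cO .
\end{equation}
Then $\Hur=\{y_0=\dots=y_r=0\}$, and it suffices to show that its tangent space has dimension at most $k-2$.

A tangent vector is a first order deformation of the curve and the divisors to which $c$ and $\varphi$ extend. Normalize $c_1=0$ and $c_2=1$, and suppose that $c_3,\dots,c_k$ are constant to first order. Near each marked point, $\varphi-c_u$ or $1/\varphi$ is a power of a local equation of the marked section, and elsewhere $\varphi$ is \'etale. Hence the deformation is locally trivial over $\bP^1$. The local trivializations are unique, because no non-zero vector field annihilates $\varphi$. They therefore glue, and the deformation is trivial. So $(dc_3,\dots,dc_k)$ is injective on the tangent space, as required.

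Finally, the classifying map from the coarse space of $\Hur$ to the Hurwitz space is a bijective morphism of normal varieties of pure dimension $k-2$, hence an isomorphism.
\end{proof}

Let $Z\subset\bP(\cA)$ be the locus of lines on which $\rho$ vanishes, and put $s=2h-2+(k-1)d$. A point $[\eta]\in Z$ is determined by its image in $M$ and by the effective divisor $\dv\eta+E-E_\infty$, which has degree $s$. This embeds $Z$ as a closed substack of the $s$-th relative symmetric power of the universal curve over $M$. Let $Z^\circ\subset Z$ be the open subset where this divisor is reduced and disjoint from $E+E_\infty$.

\begin{prop}\label{prop:Z}
The stack $Z$ is smooth and irreducible, and $Z^\circ$ is non-empty. There are embeddings $P^i(\Hur)(-r)\hookrightarrow P^{i+2r}(Z)$ for all $i$.
\end{prop}
\begin{proof}
Over $M\setminus\Hur$, the space $Z$ is a $\bP^{r-1}$-bundle. Near $\Hur$, by \eqref{eq:local}, it is the hypersurface
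\[
y_0\xi_0+\dots+y_r\xi_r=0
\]
in $M\times\bP^r$. By Lemma~\ref{lem:degeneracy} the $y_i$ are part of a coordinate system, so $Z$ is smooth. The preimage $T$ of $\Hur$ is a $\bP^r$-bundle over $\Hur$, and has codimension $r>0$ in $Z$. In particular $Z$ is irreducible.

On a fiber $\bP^r$, the normal bundle of $T$ is the kernel of $(\xi_0,\dots,\xi_r):\cO^{r+1}\to\cO(1)$. Its top Chern class has degree $(-1)^r$. Lemma~\ref{lem:pushpull}, with $\beta=1$, gives the embeddings.

To see that $Z^\circ\neq\emptyset$, consider the point of $M$ given by $f$. For a holomorphic form $\omega\neq0$, the differential $\omega/(f-c_u)$ has poles only on $E_u$, so it lies in $\ker\rho$ by the residue theorem. As a section of $K_X+E-E_\infty$, it has divisor $\dv\omega+E-E_u$. These divisors have no common point as $\omega$ and $u$ vary. Thus the linear system $\bP(\ker\rho)$ is base point free, and by Bertini's theorem its general member lies in $Z^\circ$.
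\end{proof}

\section{Hurwitz classes on holomorphic strata}\label{sec:classes}

We move the cohomology of $Z$ in two steps, using the two level graphs in Figure~\ref{fig:graphs}. The first step places it in one particular stratum $\ocH(\mu_0)$. The second places the cohomology of that stratum in all strata of large genus.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[v/.style={draw,circle,minimum size=7mm,inner sep=1pt,font=\small}]
\node[v] (b) at (0,0) {$h$};
\node[v] (t1) at (-1.5,1.8) {$v_1$};
\node[v] (tk) at (1.5,1.8) {$v_k$};
\node at (0,1.8) {$\dots$};
\draw[thick] (b) to[bend left=14] (t1);
\draw[thick] (b) to[bend right=14] (t1);
\draw[thick] (b) to[bend left=14] (tk);
\draw[thick] (b) to[bend right=14] (tk);
\draw (b) -- (0,-0.8) node[below] {$\mu_0$};
\node[v] (c) at (5.5,0) {$g'$};
\node[v] (t) at (5.5,1.8) {$g_0$};
\draw[thick] (c) to[bend left=35] (t);
\draw[thick] (c) -- (t);
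\draw[thick] (c) to[bend right=35] (t);
\draw (c) -- (5.5,-0.8) node[below] {$\mu$};
\end{tikzpicture}
\caption{The graphs $\Gamma$ (left) and $\Lambda$ (right). All marked zeroes lie on the bottom level.}
\label{fig:graphs}
\end{figure}

Let $\mu_0$ consist of the multiplicities of $E_\infty$, followed by $s$ entries equal to $1$. Write $g_0$ for its genus and $n_0$ for its length. Since $\mu_0$ has more than two simple zeroes, the orbifold
\[
Y_0=\ocH(\mu_0)/\Aut(\mu_0)
\]
is connected \cite{KZ}.

\begin{prop}\label{prop:first}
There are embeddings $P^i(Z)(-1)\hookrightarrow H^{i+2}(Y_0)$ for all $i$.
\end{prop}
\begin{proof}
Let $\Gamma$ have one bottom vertex of genus $h$, carrying all the legs, and top vertices $v_1,\dots,v_k$. For each point $p$ of $E_u$, of multiplicity $b_p$, join $v_u$ to the bottom vertex by an edge with enhancement $b_p-1$. The orders $b_p-2$ at $v_u$ are even and positive. They therefore define a non-empty holomorphic stratum of genus at least $2$, and we give $v_u$ this genus.

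The global residue condition for $\Gamma$ is exactly $\rho(\eta)=0$. The profiles are distinct, so $\Aut(\Gamma)$ fixes each $v_u$ and only permutes points of $E_u$ of equal multiplicity. Thus passing to the bottom level defines a surjective morphism $D_\Gamma^\circ\to Z^\circ$.

We extend it to a proper morphism onto $Z$. Using \eqref{eq:proj}, take the stable pointed curve of the bottom level, forget its $s$ simple zeroes, and stabilize. Let $D'\subset D_\Gamma$ be the open subset where the result is smooth. It is proper over $M$. The forgotten points define an effective divisor of degree $s$ on the smooth curve, so $D'$ maps to the relative symmetric power over $M$. As $D_\Gamma^\circ$ is dense in $D'$, this map factors through $Z$. The resulting morphism $q:D'\to Z$ is proper. It is surjective by Proposition~\ref{prop:Z}, and it is invariant under $\Aut(\mu_0)$.

Within a fiber of $q$, the top components can be deformed freely in their strata. They then vary in moduli: a holomorphic stratum of genus $\gamma\ge2$ with positive orders has dimension at least $2\gamma-1$, while its fibers over $\cM_\gamma$ have dimension at most $\gamma-1$.

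Lemma~\ref{lem:negative} now embeds $P^i(Z)(-1)$ in $P^{i+2}(U)$, where $U=\ocH(\mu_0)\setminus(D_\Gamma\setminus D')$. The image consists of $\Aut(\mu_0)$-invariant classes. The invariant part of $P^{i+2}(U)$ is a quotient of $H^{i+2}(Y_0)$, and we conclude by semisimplicity.
\end{proof}

\begin{prop}\label{prop:second}
Let $\ocH$ be a non-hyperelliptic component of a holomorphic stratum $\ocH(\mu)$ of genus $g\ge g_0+n_0+1$. There are embeddings $H^i(Y_0)(-1)\hookrightarrow H^{i+2}(\ocH)$ for all $i$.
\end{prop}
\begin{proof}
Write $\mu_0=(a_1,\dots,a_{n_0})$. Let $\Lambda$ have a top vertex of genus $g_0$ and a bottom vertex of genus $g'=g-g_0-n_0+1\ge2$ carrying all the legs. Join them by $n_0$ edges with enhancements $a_i+1$. The top level is $\cH(\mu_0)$, and the bottom level is the meromorphic stratum of signature
\[
(m_1,\dots,m_n,-a_1-2,\dots,-a_{n_0}-2),
\]
which is non-empty \cite{Boi}. The global residue condition follows from the residue theorem. Hence $D_\Lambda^\circ\ne\emptyset$. We also have $\Aut(\Lambda)=\Aut(\mu_0)$.

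We claim that $D=D_\Lambda\cap\ocH$ is non-empty. Two components of positive genus of a stable hyperelliptic curve meet in at most two points. Since $n_0\ge3$, the divisor $D_\Lambda$ lies in the non-hyperelliptic components. This proves the claim if some $m_i$ is odd.

If all $m_i$ are even, we need both spin parities to appear along $D_\Lambda$. This holds because $\Lambda$ has an edge of even enhancement \cite[Prop.~1.2]{Won}; we recall the reason. The parity is the Arf invariant of the quadratic form $\operatorname{ind}+1\bmod2$, where $\operatorname{ind}$ is the turning number. Take an edge $e$ with $\kappa_e=2$. Its vanishing cycle $\alpha$ is non-separating and has turning number $\pm2$, so the form takes the value $1$ on $\alpha$. Complete $\alpha$ to a geometric symplectic basis, in which only the dual curve $\alpha'$ meets $\alpha$. Turning the prong-matching at $e$ by one step changes $\operatorname{ind}(\alpha')$ by $\pm1$ and leaves the other turning numbers unchanged. It therefore changes the Arf invariant, and the claim follows.

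By \eqref{eq:proj}, the top level defines a morphism $q:D\to Y_0$. It is surjective, since the top level can be deformed freely and $Y_0$ is irreducible. Within a fiber, the bottom level can be deformed freely. Its stratum has dimension $2g'-3+n+n_0>n+n_0$, so the bottom curve varies in moduli. Lemma~\ref{lem:negative}, with $D'=D$, finishes the proof.
\end{proof}

\begin{cor}\label{cor:chain}
Let $S$ be a connected finite \'etale cover of $\cM_{0,k+1}$ with $k\ge3$. There are integers $j$ and $g_1$ such that $P^i(S)(-j)$ embeds in $H^{i+2j}(\ocH)$, for all $i$ and all non-hyperelliptic components $\ocH$ of holomorphic strata of genus $g\ge g_1$.
\end{cor}
\begin{proof}
Choose $f$ by Proposition~\ref{prop:cover}. By Lemma~\ref{lem:degeneracy}, a component of $\Hur$ is a finite cover of $S$, so $P^i(S)$ embeds in $P^i(\Hur)$. Now apply Propositions \ref{prop:Z}, \ref{prop:first} and~\ref{prop:second}. This gives the statement with $j=r+2$ and $g_1=g_0+n_0+1$.
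\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:abelian}]
The abelian variety $A$ is an isogeny factor of the Jacobian of a smooth projective curve $C$ over $\overline\bQ$, so we may assume that it is this Jacobian. By Belyi's theorem \cite{Bel}, a dense open subset $S\subset C$ is a finite \'etale cover of $\cM_{0,4}$. Since $P^1(S)=H^1(C)$, Corollary~\ref{cor:chain} gives an embedding of Hodge structures.

To make it algebraic, recall that we passed through the orbifolds
\[
S,\qquad \Hur,\qquad Z,\qquad U/\Aut(\mu_0)\subset Y_0,\qquad\ocH .
\]
The first map is pullback under a finite cover, and the others are the maps of Lemma~\ref{lem:pushpull}. Each of them, and a left inverse of each, is induced by an algebraic cycle whose support is proper over both factors.

Compactify the first four spaces by projective orbifolds, using $C$ for $S$ and $Y_0$ for $U/\Aut(\mu_0)$, and take the closures of these cycles. By properness, the resulting correspondences commute with restriction to the open parts. Composing them gives correspondences
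\[
H^1(C)\to H^{2j+1}(\ocH)(j)\to H^1(C)
\]
whose composite becomes the identity after restriction to $S$. Since $H^1(C)\to H^1(S)$ is injective, the composite is the identity. Finally, a self-correspondence of $C$ that acts as the identity on $H^1(C)$ also acts as the identity on $\operatorname{Pic}^0(C)\otimes\bQ$. This gives the statement about Chow groups.
\end{proof}

\section{All cohomology of strata is of Hurwitz type}\label{sec:converse}

We now use the duality in the opposite direction. Call a variety, or a separated Deligne--Mumford stack of finite type, \emph{of Hurwitz type} if every simple Hodge structure occurring in it is of Hurwitz type.

A \emph{configuration variety} is a subset of $\bC^m$ defined by requiring certain pairs among $0,1,x_1,\dots,x_m$ to be equal and certain pairs to be distinct. Fixing all coincidences among these numbers stratifies it by copies of spaces $\cM_{0,k}$. Products of configuration varieties are configuration varieties. Examples are $\cM_{0,k}$, the ordered configuration space $\Conf_m(\bC)$, the torus $(\bC^*)^m$, and
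\begin{equation}\label{eq:hyperplane}
\{w\in(\bC^*)^m:\ w_1+\dots+w_m=0\},
\end{equation}
where in the last case the coordinates are the partial sums of the $w_i$.

\begin{lem}\label{lem:formal}
\leavevmode
\begin{enumerate}
\item Let $Y'\subset Y$ be closed. If two of $Y$, $Y'$, $Y\setminus Y'$ are of Hurwitz type, so is the third. Finite quotients of spaces of Hurwitz type are of Hurwitz type.
\item Let $Q\to Y$ be an affine space bundle, the complement of a proper subbundle in a vector bundle, or a torsor under a torus. Then the same Hodge structures occur in $Q$ and in $Y$.
\item Finite \'etale covers of configuration varieties are of Hurwitz type, and so are products of spaces of Hurwitz type.
\end{enumerate}
\end{lem}
\begin{proof}
Part (1) follows from the long exact sequence for $H_c^*$ and from taking invariants.

Part (2) is clear for affine bundles. For a subbundle of rank $b$ in a bundle of rank $a>b$, there is a long exact sequence
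\[
\dots\to H_c^i(Q)\to H_c^{i-2a}(Y)(-a)\to H_c^{i-2b}(Y)(-b)\to\cdots .
\]
So whatever occurs in $Q$ occurs in $Y$. Conversely, if $i_0$ is the largest degree in which $V$ occurs in $Y$, then $V$ occurs in $H_c^{i_0+2a}(Q)$. A torus torsor is an iterated complement of zero sections of line bundles.

The first claim of (3) follows from (1) and the stratification above. It applies in particular to a product of two finite \'etale covers of spaces $\cM_{0,k}$. By the K\"unneth formula, the simple summands of a tensor product of two structures of Hurwitz type are therefore of Hurwitz type. This gives the second claim.
\end{proof}

\begin{lem}\label{lem:cayley}
Let $\rho:\cA\to\cB$ be a map of vector bundles over a space of Hurwitz type, not necessarily of constant rank. Then the total space of $\ker\rho$ is of Hurwitz type if and only if that of $\ker\rho^\vee$ is.
\end{lem}
\begin{proof}
The space $\{(a,b)\in\cA\oplus\cB^\vee:\langle\rho(a),b\rangle=1\}$ is an affine bundle over $\cA\setminus\ker\rho$, and also over $\cB^\vee\setminus\ker\rho^\vee$. The total spaces of $\cA$ and $\cB^\vee$ are of Hurwitz type, so Lemma~\ref{lem:formal} gives the result.
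\end{proof}

We will apply this to spaces of functions. Let $\prod_v\cM_{g_v,n_v}$, with all $n_v\ge1$, parameterize possibly disconnected smooth pointed curves. For large $N$, the functions $\varphi$ whose only poles are at the marked points, of order at most $N$, form a vector bundle over it.

The \emph{special values} of $\varphi$ are its finite values at marked points, together with its finite critical values on the components where it is non-constant. The \emph{type} of $\varphi$ records, up to permuting the special values:
\begin{itemize}
\item the components on which $\varphi$ is constant;
\item on each other component, the ramification profiles over $\infty$ and over the special values, and the local degrees at the marked points;
\item which special value, or $\infty$, is taken at each marked point.
\end{itemize}
There are finitely many types. They stratify the bundle, as one sees by fixing first the pole orders, then the multiplicities of the zeroes of $d\varphi$, and then the coincidences among values. By Riemann's existence theorem, after ordering its $m$ special values a stratum becomes
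\begin{equation}\label{eq:type}
Q\times\prod_{v:\ \varphi|_{X_v}\text{ constant}}\cM_{g_v,n_v},
\end{equation}
where $Q$ is a stack of covers whose coarse space is a finite \'etale cover of $\Conf_m(\bC)$.

\begin{lem}\label{lem:Mgn}
For $n\ge1$, the space $\cM_{g,n}$ is of Hurwitz type.
\end{lem}
\begin{proof}
The non-constant functions form the complement of a proper subbundle in the above vector bundle over $\cM_{g,n}$. By \eqref{eq:type}, this complement is stratified by finite quotients of spaces $Q$. Now apply Lemma~\ref{lem:formal}.
\end{proof}

\begin{prop}\label{prop:converse}
For every holomorphic $\mu$ and every enhanced level graph $\Gamma$, including the trivial one, $D_\Gamma^\circ$ is of Hurwitz type.
\end{prop}
\begin{proof}
For a leg or half-edge $x$ of $\Gamma$, let $o_x$ be the prescribed order of the differential at $x$. The poles are partitioned into \emph{blocks}. A block consists either of the two ends of a horizontal edge, or of the lower ends of the edges entering one global residue condition. The conditions on residues say that they sum to zero on each block.

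Call $x$ \emph{framed} if $o_x\ne-1$. By stability, every vertex has a framed point. For framed $x$, put $\epsilon_x=1$ if $o_x\ge0$ and $\epsilon_x=-1$ otherwise. Let $M_\Gamma\to\prod_v\cM_{g_v,n_v}$ be the torus torsor of choices of a non-zero tangent vector $\tau_x$ at each framed point. It is of Hurwitz type by Lemmas~\ref{lem:formal} and~\ref{lem:Mgn}. We use local coordinates $t_x$ centered at the points $x$, with $dt_x(\tau_x)=1$ at the framed ones.

\emph{Step 1: replacing prong-matchings by tangent vectors.}
Let $\cF\subset M_\Gamma$ be the locus where there is a differential $\eta$ that has orders $o_x$, satisfies the residue conditions, and has leading term $\epsilon_xt_x^{o_x}dt_x$ at each framed point. This differential is unique, and $\cF$ is a finite \'etale cover of the product of the unprojectivized generalized strata of the levels.

At a vertical edge, the two tangent vectors single out a pair of prongs, and hence a prong-matching. Every prong-matching arises in this way, so we get a surjection $\cF\to D_\Gamma^\circ$. The group
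\[
G=\{(\lambda_x)_{x\text{ framed}}:\ \lambda_x\in\bC^*,\ \lambda_x^{o_x+1}\text{ depends only on the level of }x\}
\]
acts on $\cF$ by rescaling the $\tau_x$. Its identity component $G^0$ is a torus. It rescales the levels of $\eta$ and transports the prong-matchings, so the surjection factors through $\cF/G^0$.

Both $\cF/G^0$ and $D_\Gamma^\circ$ are orbifolds that are finite over the product of the projectivized levels modulo $\Aut(\Gamma)$. Thus $\cF/G^0\to D_\Gamma^\circ$ is finite and surjective, and pullback is injective on $H_c^*$. By Lemma~\ref{lem:formal}(2), it suffices to show that $\cF$ is of Hurwitz type.

\emph{Step 2: dualizing.}
Let $\Sigma$ be the sum of all the points $x$, and let $N$ be large. Consider the bundle of jets $J=K(N\Sigma)/K(-N\Sigma)$ on $M_\Gamma$. Let $W\subset J$ be the subbundle of jets such that the order at each $x$ is at least $o_x$, the residues sum to zero on each block, and the coefficient of $\epsilon_xt_x^{o_x}dt_x$ is the same at all framed points. Let
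\[
\rho:H^0(K(N\Sigma))\to J/W
\]
be the natural map of vector bundles.

If $\eta\in\ker\rho$ and the common coefficient is zero, then $\eta=0$, because the orders $o_x$ at each vertex $v$ already add up to $2g_v-2$. Thus the total space of $\ker\rho$ is the disjoint union of the zero section and $\cF\times\bC^*$. By Lemmas~\ref{lem:formal} and~\ref{lem:cayley}, it suffices to show that $\ker\rho^\vee$ is of Hurwitz type.

The residue pairing identifies $J^\vee$ with $\cO(N\Sigma)/\cO(-N\Sigma)$. By Serre duality, $\ker\rho^\vee$ consists of the functions $\varphi\in H^0(\cO(N\Sigma))$ whose jets annihilate $W$. Writing $\varphi=\sum_i\varphi_{x,i}t_x^i$ near $x$, this means:
\begin{enumerate}
\item[(a)] $\varphi_{x,i}=0$ whenever $i<-o_x-1$ and $i\ne0$;
\item[(b)] the values $\varphi(x)$ are equal on each block;
\item[(c)] $\sum_{x\text{ framed}}\epsilon_x\,\varphi_{x,-o_x-1}=0$.
\end{enumerate}

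\emph{Step 3: stratifying by type.}
Conditions (a) and (b) depend only on the type of $\varphi$. Fix a type satisfying them. Components on which $\varphi$ is constant contribute nothing to (c).

At a framed point $x$ on any other component, let $n_x\ne0$ be the order of $\varphi$ if $x$ is a pole of $\varphi$, and the order of $\varphi-\varphi(x)$ otherwise. There are $|n_x|$ tangent vectors $\tau_x^0$ for which the corresponding leading coefficient is $1$. Choosing one at each such point defines a finite \'etale Galois cover $Q'$ of the space $Q$ in \eqref{eq:type}.

Over $Q'$ we can write $\tau_x=\lambda_x\tau_x^0$ with $\lambda_x\in\bC^*$, and (c) becomes
\[
\sum_{x:\ n_x=-o_x-1}\epsilon_x\lambda_x^{n_x}=0 .
\]
The set $\Theta$ of solutions $(\lambda_x)$ does not depend on the point of $Q'$. It is a finite \'etale cover of the product of a torus and a variety \eqref{eq:hyperplane}.

The part of $\ker\rho^\vee$ of the given type is therefore a finite quotient of the product of $Q'$, of $\Theta$, and of torus torsors over the spaces $\cM_{g_v,n_v}$ of the constant components. It is of Hurwitz type by Lemmas~\ref{lem:formal} and~\ref{lem:Mgn}. Hence so is $\ker\rho^\vee$.
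\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Clearly (3) implies (2). Since $\ocH(\mu)$ is stratified by the $D_\Gamma^\circ$, Proposition~\ref{prop:converse} shows that (2) implies (1).

Assume (1), and choose a connected finite \'etale cover $S\to\cM_{0,k+1}$ of minimal dimension in which $V$ occurs. If $S$ is a point, then $V$ is a Tate twist of $\bQ$, and (3) holds in degree zero.

Otherwise $k\ge3$. Let $\overline S$ be the normalization of $\ocM_{0,k+1}$ in $S$. It is branched along a normal crossing divisor. Hence it has finite quotient singularities, and the reduced preimage of each open boundary stratum is finite \'etale over that stratum. These strata are configuration varieties, so $\overline S\setminus S$ is stratified by finite \'etale covers of spaces $\cM_{0,l}$ of smaller dimension. By minimality, $V$ does not occur in $\overline S\setminus S$, and so it occurs in $\overline S$.

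By Poincar\'e duality, the kernel of $H^*(\overline S)\to H^*(S)$ is a quotient of a Tate twist of the dual of $H^*(\overline S\setminus S)$. Since $V$ is self-dual up to twist, it does not occur in this kernel. Thus a twist of $V$ embeds in some $P^i(S)$, and Corollary~\ref{cor:chain} gives (3).
\end{proof}

\begin{rem}\label{rem:examples}
We verify the examples from the introduction.

Abelian varieties over $\overline\bQ$ are of Hurwitz type by Belyi's theorem and Lemma~\ref{lem:formal}(3).

The strata of $\ocM_{g,n}$ are finite quotients of products of spaces $\cM_{g',n'}$, and $H^*(\cM_g)$ injects into $H^*(\cM_{g,1})$. So $\ocM_{g,n}$ is of Hurwitz type by Lemma~\ref{lem:Mgn}.

Finally, pull back a fiber power of the Legendre family $y^2=x(x-1)(x-\lambda)$ to any finite \'etale cover of $\cM_{0,4}$. Using $\lambda$ and the $x$-coordinates, the result is stratified by finite \'etale covers of configuration varieties. By the Eichler--Shimura isomorphism, the Hodge structures of cusp forms of weight at least $2$, for all finite index subgroups of $SL_2(\bZ)$, occur in these spaces.
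\end{rem}

\section{Proof of Proposition~\ref{prop:cover}}\label{sec:cover}

Let $\pi$ be the fundamental group of $\bP^1\setminus\{c_1,\dots,c_k,\infty\}$. The pure mapping class group $\pi_1(\cM_{0,k+1})$ acts on $\pi$ by outer automorphisms. The component of the Hurwitz space containing a given cover corresponds to the stabilizer of the associated conjugacy class of subgroups of $\pi$. So we need a cover whose stabilizer lies in $\pi_1(S)$.

We use the congruence subgroup property in genus zero \cite{DDH,Asa}; see also \cite{McR}. It states that every finite index subgroup of $\pi_1(\cM_{0,k+1})$ contains the kernel of the map to $\Out(\pi/K)$, for some characteristic subgroup $K\subset\pi$ of finite index. Choose such a $K$ for $\pi_1(S)$.

Let $a\ge4$ be an even multiple of the exponent of $\pi/K$, and replace $K$ by $K\cap[\pi,\pi]\pi^a$. This only shrinks the kernel. Now $G=\pi/K$ has exponent $a$ and surjects onto $H_1(\pi,\bZ/a)$. Let $X_1\to\bP^1$ be the corresponding Galois cover, and let $z_0,\dots,z_t$ be its points over $c_1,\dots,c_k,\infty$.

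Each inertia group is cyclic of order $a$ and injects into $H_1(\pi,\bZ/a)$. The images of the inertia groups over $c_1$ and over $c_2$ intersect trivially. Hence $G$ acts faithfully on $\{z_0,\dots,z_t\}$.

Choose distinct primes $p_1,\dots,p_t$, and put $p_0=p_1\cdots p_t$. The loops around $z_1,\dots,z_t$ are part of a basis of the first homology of $X_1\setminus\{z_0,\dots,z_t\}$, and the loop around $z_0$ is minus their sum. Sending the loop around $z_i$, for $i\ge1$, to an element of order $p_i$ in $\bZ/p_0$, we obtain a connected cyclic cover $X\to X_1$. It has ramification index $p_i$ over $z_i$ for all $i\ge0$, and no other ramification.

Let $f:X\to\bP^1$ be the composite. Its local degree at the points over $z_i$ is $ap_i$, and these numbers are distinct. This gives (1) and (2).

Suppose that a mapping class fixes the isomorphism class of $f$. It is then represented by an automorphism of $\pi$ that preserves the subgroup defining $X$, and this automorphism also preserves $K$. So the mapping class lifts to compatible homeomorphisms of $X$ and of $X_1$. The lift $\phi$ to $X_1$ preserves the ramification indices $p_i$, and therefore fixes each $z_i$.

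For $\gamma\in G$, the deck transformations $\phi\gamma\phi^{-1}$ and $\gamma$ thus act in the same way on the $z_i$. By faithfulness they are equal. Hence the mapping class is trivial in $\Out(G)$, and it lies in $\pi_1(S)$. This proves (3).\qed

\end{document}
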